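\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{open}{Open Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vc}{\mathtt{vc}}
\newcommand{\dens}{\mathtt{dens}}
\newcommand{\one}{\mathbf{1}}

\title{VC Density Does Not Control Sample Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample compression scheme that keeps $k$ examples and boundedly many bits can produce only $O(m^k)$ labelings of $m$ points. This work asks whether that count is essentially the only obstacle to compression, and answers in the negative. For every $k$ we construct a binary class that realizes just $m^{1+o(1)}$ labelings of any $m$ points, yet cannot be compressed to $k$ examples with any finite amount of side information. The reconstruction may be improper, and no stability is assumed. The exponent $1$ is optimal. Our concepts have bounded size, and for such concepts the $o(1)$ term is necessary as well: under linear growth, one example suffices.

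It follows that there are classes of nearly linear growth that cannot be covered by boundedly many extremal classes of dimension $k$. The proof combines tournaments of large domination number with Otto's finite groups without short coset cycles.

We do not settle the sample compression conjecture, since our classes have VC dimension $\Theta(k)$. What we refute is its analogue for VC density, with any function in place of a linear one.
\end{abstract}

\section{Introduction and Main Results}

Many theorems in combinatorics say that an obvious counting condition is also sufficient. Kraft's inequality decides whether a prefix code with given lengths exists. Hall's condition decides whether a family of sets has distinct representatives. Counting edges in subgraphs decides whether a graph splits into $k$ forests.

Sample compression has a counting condition of its own. If every labeling of $m$ points can be recovered from $k$ of them, then there are only $O(m^k)$ labelings. The sample compression conjecture \cite{FW95,War03} may be read as a converse, with the VC dimension standing in for the number of labelings. The VC dimension is a coarse stand-in, however. It can be large because of finite configurations that a few bits would describe. The quantity that the counting condition really measures is the growth exponent, called the \emph{VC density}.

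In the present work we show that the converse fails for this quantity. The number of examples that a scheme must keep is not bounded by any function of the VC density, even when side information is free.

\subsection{Growth Functions and VC Density}

We identify a concept $c\colon X\to\{0,1\}$ with its set of positive points. Logarithms are binary.

\begin{definition}[Growth Function, VC Dimension, VC Density]
The \emph{growth function} of $\C\subseteq\{0,1\}^X$ is
\[\Pi_\C(m)=\max_{W\subseteq X,\ |W|\le m}\bigl|\{c\cap W: c\in\C\}\bigr|.\]
The \emph{VC dimension} $\vc(\C)$ is the largest $m$ with $\Pi_\C(m)=2^m$. The \emph{VC density} $\dens(\C)$ is the infimum of all $r\geq0$ with $\Pi_\C(m)=O(m^r)$.
\end{definition}

The Sauer--Shelah--Perles inequality \cite{Sau72,She72} gives $\dens(\C)\le\vc(\C)$. An infinite class has $\Pi_\C(m)\geq m+1$, so its density is at least $1$. The density governs metric entropy \cite{Ass83} and has been studied extensively in model theory. There it is often bounded by exhibiting a definable compression scheme \cite{JL10,ADHMS16}.

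\subsection{Sample Compression Schemes}

A finite labeled sample is \emph{realizable} by $\C$ if some concept in $\C$ agrees with it. We use the notion of Littlestone and Warmuth \cite{LW86} and account for examples and bits separately.

\begin{definition}
A \emph{compression scheme with $k$ examples and $b$ bits} for $\C$ is a pair of maps. The compressor sends each realizable sample to a list of at most $k$ of its labeled examples and a string of at most $b$ bits. The reconstructor $\rho$ sends the list and the string to an arbitrary function $X\to\{0,1\}$, which must agree with the whole sample.
\end{definition}

Such a scheme forces $\Pi_\C(m)\le 2^{b+1}(2m+1)^k$, and hence
\begin{equation}\label{eq:count}
k\ \geq\ \dens(\C).
\end{equation}

\begin{conj}[\cite{FW95,War03}]\label{con:scs}
Every class $\C$ has a scheme with $k+b=O(\vc(\C))$.
\end{conj}

Write $d=\vc(\C)$. Moran and Yehudayoff \cite{MY16} achieved size $2^{O(d)}$, and Cai et al.\ \cite{Cai26} recently achieved $O(d^2\log^2d)$. The logarithms have since been removed; see the account in \cite{HS26b}.

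Lower bounds that go beyond counting are known for restricted schemes. Unlabeled schemes may need more than $d$ examples \cite{PT20}. Stable schemes may need $\Omega(d^2)$ examples \cite{HS26a}, and even more (see \cite{HS26b}). Proper schemes may need $2^{\Omega(d)}$ examples \cite{HS26b}. For unrestricted schemes, the standard lower bounds are counting arguments. Even the impossibility results for partial and multiclass concepts \cite{AHHM21,Pab24} proceed by counting the functions that a scheme can output. We know of no earlier result that makes the two sides of \eqref{eq:count} differ by an unbounded factor.

\begin{framed}
\begin{main}[Main Result I]\label{t:a}
For every $k\geq1$ there is a countable class $\C$ with
\[\Pi_\C(m)=m^{1+o(1)}\]
that has no compression scheme with $k$ examples and finitely many bits. Moreover, $\vc(\C)\le 3k+1$, the dual class has linear growth, and $\C$ has a scheme with $3k+1$ examples and no bits.
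\end{main}
\end{framed}

Here the dual class is obtained by exchanging the roles of points and concepts. Thus both densities equal $1$, while more than a third of $\vc(\C)$ examples must be kept. Theorem~\ref{t:a} is consistent with Conjecture~\ref{con:scs}, which we leave open. It does exclude a natural way of proving the conjecture: spending $O(\dens(\C))$ examples on the polynomial part of the growth function and paying for the rest in bits.

We derive Theorem~\ref{t:a} from a finite version with uniform constants.

\begin{framed}
\begin{main}[Main Result II]\label{t:b}
For every $k\geq1$ there is a constant $A=A(k)$ with the following property. For every $\varepsilon>0$ and every power of two $q\geq2$, there is a class $\C$ on a finite domain such that:
\begin{enumerate}
\item $\Pi_\C(m)\le A\,m^{1+\varepsilon}$ for all $m\geq1$.
\item Each concept has at most $A$ points, and distinct concepts share at most $3k$ points.
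\item Every scheme with $k$ examples uses at least $k\log q-A$ bits, even if it only has to handle samples of size at most $Aq$.
\end{enumerate}
\end{main}
\end{framed}

So the obstruction survives when side information grows with the sample. On samples of size $m$, a scheme needs about $k\log m$ bits, although about $(1+\varepsilon)\log m$ bits index all labelings of the sample's points.

\subsection{Covers by Extremal Classes}

A class on a finite domain is \emph{extremal} if it has as many concepts as shattered sets. Moran and Warmuth \cite{MW16} proved that an extremal class of VC dimension $k$ has a scheme with $k$ examples and no bits. Chase, Chornomaz, Hanneke, Moran, and Yehudayoff \cite{CCHMY24} showed that embedding a class into a \emph{single} extremal class can raise its VC dimension exponentially.

For compression, however, a cover by several extremal classes is enough, because side information can name the one in use. The obstruction of \cite{CCHMY24} is witnessed by $2^{d+1}-1$ concepts, so it does not apply to covers. Ours does, although only for dimensions below the VC dimension.

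\begin{corollary}
If the class of Theorem~\ref{t:b} is contained in a union of $M$ extremal classes of VC dimension at most $k$, then $M\geq 2^{-A-1}q^k$.
\end{corollary}

Indeed, such a cover gives a scheme with $k$ examples and $\lceil\log M\rceil$ bits.

\subsection{Unfolding a System of Samples}

Our most general result is a way to lower the growth function of a class while retaining the ambiguities that defeat a reconstructor.

\begin{definition}[Sample System]
A \emph{sample system} consists of:
\begin{itemize}
\item a finite set $Y$ of \emph{base points} and a nonempty finite set $\Omega$ of \emph{states};
\item for each state $\omega$, a sample $S_\omega\subseteq Y$ with positive part $P_\omega\subseteq S_\omega$;
\item a set $E$ of \emph{moves}. A move is a pair $e=(\{\omega,\omega'\},K_e)$, where $\omega\ne\omega'$ are states, $K_e\subseteq Y$, and $S_\omega\cap K_e=S_{\omega'}\cap K_e$.
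\end{itemize}
We say that $e$ \emph{keeps} the points of $K_e$, and we write $\alpha_y=\{e\in E:y\in K_e\}$. Two distinct base points are \emph{compatible} if they lie in a common $P_\omega$.
\end{definition}

A move may change the labels of the points that it keeps.

\begin{definition}[Sparse System]
Let $D\geq1$ be an integer. A system is \emph{$D$-sparse} if the following hold for every state $\omega$.
\begin{enumerate}
\item[(S1)] $|P_\omega|\le D$.
\item[(S2)] No two points of $S_\omega\setminus P_\omega$ are compatible.
\item[(S3)] For every move $e$ and every $w\in P_\omega\setminus K_e$, at most $D$ points of $S_\omega\cap K_e$ are compatible with $w$.
\end{enumerate}
\end{definition}

An \emph{$E$-group} is a group generated by distinct nontrivial involutions, which are identified with the elements of $E$. For $\alpha\subseteq E$, let $G[\alpha]$ be the subgroup generated by $\alpha$.

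\begin{definition}[Unfolding]
Let $G$ be a finite $E$-group acting on $\Omega$ from the right, so that each move exchanges its two states and fixes all others. Fix a state $\omega_0$ and put $\omega(g)=\omega_0\cdot g$. The \emph{lift} of $y\in S_{\omega(g)}$ at $g$ is
\[y^g=\bigl(y,\ gG[\alpha_y]\bigr).\]
The \emph{unfolding} along $G$ has the set $X$ of all lifts as its domain. Its concepts are
\[c_g=\{y^g:y\in P_{\omega(g)}\},\qquad g\in G.\]
The \emph{sample of $g$} is the set $\{y^g:y\in S_{\omega(g)}\}$, labeled by $c_g$.
\end{definition}

A move in $\alpha_y$ never changes whether $y$ belongs to the sample. Therefore
\begin{equation}\label{eq:lift}
y\in S_{\omega(g)}\ \text{ and }\ g'\in gG[\alpha_y]\qquad\Longrightarrow\qquad y\in S_{\omega(g')}\ \text{ and }\ y^{g'}=y^g.
\end{equation}

\begin{framed}
\begin{main}[Main Result III]\label{t:c}
For every $\varepsilon>0$, every $D$-sparse system has an unfolding $\C$ with
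\[\Pi_\C(m)\le(3D)^D\,m^{1+\varepsilon}\qquad\text{for all }m\geq1.\]
\end{main}
\end{framed}

The constant depends neither on the sizes of the samples nor on the sizes of the kept sets. Our last result shows that $\varepsilon$ cannot be set to zero in Theorem~\ref{t:b}.

\begin{framed}
\begin{main}\label{t:d}
Let $\C$ be a class on a finite domain whose concepts have at most $s$ points. If $\Pi_\C(m)\le Am$ for all $m\geq1$, then $\C$ has a scheme with one example and at most $2^{s+1}A$ bits.
\end{main}
\end{framed}

\begin{open}
Is there an absolute constant $k$ such that every class of linear growth has a scheme with $k$ examples and finitely many bits?
\end{open}

\paragraph{Organization.}
Section~\ref{sec:main} proves Theorems~\ref{t:c} and~\ref{t:b}. Section~\ref{sec:examples} presents examples that put these results in context. Section~\ref{sec:proofs} proves Theorems~\ref{t:a} and~\ref{t:d} and verifies the examples. Section~\ref{sec:discussion} discusses the proof and what separates it from Conjecture~\ref{con:scs}.

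\section{Main Proof}\label{sec:main}

The proof has two steps. First we unfold along a group whose cosets intersect, locally, like subtrees of a tree. This gives Theorem~\ref{t:c}. Then we build a sparse system all of whose unfoldings are hard to compress.

\begin{proposition}\label{p:system}
For every $k\geq1$ there are constants $D,L$ such that, for every power of two $q\geq2$, there is a $D$-sparse system with samples of size at most $Lq$ whose every unfolding has the following property. If a scheme with $k$ examples and $b$ bits is correct on the sample of each $g\in G$, then
\[2^{b+1}(2L)^k\geq q^k.\]
Moreover, no move of the system keeps more than $3k$ points of any $P_\omega$.
\end{proposition}

\subsection{Groups without Short Coset Cycles}

\begin{definition}[\cite{Ott12}]
A \emph{coset cycle} of length $t\geq2$ in an $E$-group $G$ is a sequence $(g_i,\alpha_i)_{i\in\mathbb Z/t}$, with $g_i\in G$ and $\alpha_i\subseteq E$, such that for all $i$
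\[g_{i+1}\in g_iG[\alpha_i]\qquad\text{and}\qquad g_iG[\alpha_{i-1}\cap\alpha_i]\ \cap\ g_{i+1}G[\alpha_i\cap\alpha_{i+1}]=\emptyset.\]
The group is \emph{$N$-acyclic} if it has no coset cycle of length at most $N$.
\end{definition}

We rely on two known results.

\begin{theorem}[Otto \cite{Ott12,Ott18}]\label{t:otto}
For every finite $E$-group $G_0$ and every $N$, there is a finite $N$-acyclic $E$-group $G$ with a homomorphism $G\to G_0$ that is the identity on $E$.
\end{theorem}

\begin{theorem}[Kostochka and Pyber \cite{KP88}]\label{t:kp}
For all $t$ and $\eta>0$ there are $a$ and $\ell$ such that every graph with $m$ vertices and at least $am^{1+\eta}$ edges contains a subdivision of the complete graph $K_t$ with at most $\ell$ vertices.
\end{theorem}

Every system can be unfolded along an $N$-acyclic group. To see this, map each move $e$ to the element of $\mathrm{Sym}(\Omega)\times(\mathbb Z/2)^E$ formed by its transposition and its unit vector. These elements are distinct nontrivial involutions. Apply Theorem~\ref{t:otto} to the group they generate.

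From now on $G$ is $N$-acyclic with $N\geq3$, and a \emph{coset} means a set of the form $gG[\alpha]$. The following consequences of acyclicity are essentially in \cite{Ott12}.

\begin{lemma}\label{l:cosets}
\begin{enumerate}
\item $G[\alpha]\cap G[\beta]=G[\alpha\cap\beta]$ for all $\alpha,\beta\subseteq E$.
\item Pairwise intersecting cosets have a common element.
\item The intersection graph of a family of cosets has no induced cycle of length $t$ with $4\le t\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in G[\alpha]\cap G[\beta]$ and $g\notin G[\alpha\cap\beta]$, then $(1,\alpha),(g,\beta)$ is a coset cycle. This proves item~1.

Next, let $3\le t\le N$, and let $C_i$, for $i\in\mathbb Z/t$, be cosets of subgroups $G[\alpha_i]$. Suppose that any two consecutive cosets meet and that no three consecutive ones do. Pick $g_i\in C_{i-1}\cap C_i$. Then $g_{i+1}\in g_iG[\alpha_i]$ and $g_iG[\alpha_{i-1}\cap\alpha_i]\subseteq C_{i-1}\cap C_i$. Hence $(g_i,\alpha_i)_i$ is a coset cycle, a contradiction. This proves item~3, and also item~2 for three cosets.

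For more than three cosets, replace two of them by their intersection and use induction. The intersection is a coset by item~1, and it meets each remaining coset by the case of three.
\end{proof}

\subsection{The Growth Function of an Unfolding}

Consider two graphs on $X$. In $\G$, two distinct lifts are adjacent if their cosets meet. In $\Hh$, they are adjacent if they belong to a common concept. Thus $\Hh$ is a subgraph of $\G$, and neighbors in $\Hh$ have compatible base points. Distinct lifts of one base point have disjoint cosets, so the cliques of $\G$ have size at most $|Y|$.

By Lemma~\ref{l:cosets}, any set of at most $N$ vertices induces a chordal subgraph of $\G$. We use two standard facts about chordal graphs. First, their maximal cliques can be arranged in a tree so that the cliques containing any given vertex form a subtree \cite{Gav74}. Second, and as a consequence, a chordal graph that contains a subdivision of $K_t$ contains $K_t$.

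\begin{lemma}\label{l:degree}
Suppose that the system is $D$-sparse. Every $W\subseteq X$ with $1\le|W|\le N$ contains a point with at most $2D$ $\Hh$-neighbors in $W$.
\end{lemma}

\begin{proof}
Let $Q$ be a leaf of the clique tree of $\G[W]$, and let $Q'$ be its neighbor. If $Q$ is the only maximal clique, put $Q'=\emptyset$. Then $Q\setminus Q'$ is nonempty, and its points have no neighbors in $W\setminus Q$.

By Lemma~\ref{l:cosets}, the cosets of the points of $Q$ have a common element $g$. Put $\omega=\omega(g)$. By \eqref{eq:lift}, the points of $Q$ are the lifts at $g$ of distinct base points in $S_\omega$. Call such a lift \emph{positive} if its base point is in $P_\omega$, and \emph{negative} otherwise. By (S1), at most $D$ points of $Q$ are positive.

If $Q\setminus Q'$ has a negative point, then by (S2) all of its $\Hh$-neighbors in $W$ are positive, and we are done.

Otherwise pick any $x=w^g\in Q\setminus Q'$. Then $w\in P_\omega$, and all negative points of $Q$ lie in $Q\cap Q'$. It suffices to show that $x$ has at most $D$ $\Hh$-neighbors in $Q\cap Q'$, which we may assume is nonempty.

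Let $g'$ be a common element of the cosets of $Q'$. The coset of $x$ does not contain $g'$, since otherwise $Q'\cup\{x\}$ would be a larger clique. Let $Z$ be the set of base points of $Q\cap Q'$. By Lemma~\ref{l:cosets},
\[g^{-1}g'\in\bigcap_{y\in Z}G[\alpha_y]=G\Bigl[\,\bigcap_{y\in Z}\alpha_y\Bigr],\qquad\text{whereas}\qquad g^{-1}g'\notin G[\alpha_w].\]
Hence some move keeps all of $Z$ and does not keep $w$. By (S3), at most $D$ points of $Z$ are compatible with $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:c}]
Apply Theorem~\ref{t:kp} with $t=|Y|+1$ and $\eta=\varepsilon/(2D)$, obtaining $a$ and $\ell$. Unfold along an $N$-acyclic group, where
\[N\geq\max\{3,\ \ell,\ (2a)^{1/\eta}\}.\]
Every set of at most $\ell$ vertices induces a chordal subgraph of $\G$ without $K_t$, so it carries no subdivision of $K_t$. Thus every nonempty $U\subseteq X$ spans fewer than $a|U|^{1+\eta}$ edges of $\G$. If $|U|>N$, some point of $U$ therefore has at most $2a|U|^\eta\le|U|^{\varepsilon/D}$ neighbors in $U$.

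Now let $|W|\le m$. By the previous paragraph and Lemma~\ref{l:degree}, every nonempty $U\subseteq W$ has a point with at most
\[\Delta=\max\{2D,\ m^{\varepsilon/D}\}\]
$\Hh$-neighbors in $U$. Removing such points one at a time, we order $W$ so that each point has at most $\Delta$ later $\Hh$-neighbors.

A nonempty trace $c_g\cap W$ is a clique of $\Hh$ with at most $D$ points. It consists of its first point and at most $D-1$ later neighbors of that point. Since $\Delta+1\le3D\,m^{\varepsilon/D}$, the number of traces is at most
\[1+m(\Delta+1)^{D-1}\le(3D)^Dm^{1+\varepsilon}.\qedhere\]
\end{proof}

\subsection{A Sparse System from a Tournament}

We now prove Proposition~\ref{p:system}. By a theorem of Erd\H{o}s \cite{Erd63}, there is a finite tournament in which every set of at most $3k$ vertices is beaten by a common vertex. Fix one, denote its vertex set by $I$, and call its vertices \emph{types}.

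\paragraph{States and base points.}
The set of \emph{coordinates} is
\[\Lambda=\{(j,B):\ j\in I,\ B\subseteq I,\ j\text{ beats every element of }B\}.\]
The coordinate $(j,B)$ is \emph{owned} by $j$. It is \emph{hidden} from the types in $B$ and \emph{seen} by all other types. Every type sees the coordinates that it owns. Since no two types beat each other,
\begin{equation}\label{eq:see}
\text{if $j$ beats $i$, then $j$ sees every coordinate owned by $i$.}
\end{equation}
Put $L=|\Lambda|$ and $D=\max\{|I|,6k\}$. Both depend only on $k$.

The set of states is $\Omega=\F_q^\Lambda$. A base point consists of a type $i$ and an assignment of values in $\F_q$ to the coordinates seen by $i$. Let $p_i(\omega)$ be the base point of type $i$ that agrees with $\omega$. For a coordinate $\lambda=(j,B)$, let $\one_\lambda$ be its unit vector, and define the \emph{line}
\[R_\lambda(\omega)=\{p_j(\omega+\delta\one_\lambda):\delta\in\F_q\}.\]
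We set
\[P_\omega=\{p_i(\omega):i\in I\},\qquad S_\omega=\bigcup_{\lambda\in\Lambda}R_\lambda(\omega).\]
Each type $i$ owns $(i,\emptyset)$, so $P_\omega\subseteq S_\omega$. Also $|S_\omega|\le Lq$. We record three immediate facts.
\begin{itemize}
\item Each line has $q$ points, exactly one of which is in $P_\omega$.
\item The points of type $i$ in $S_\omega$ depend only on the coordinates of $\omega$ seen by $i$. They can disagree with $\omega$ only at coordinates owned by $i$.
\item Compatible points have different types and agree on every coordinate that both of them see.
\end{itemize}

\paragraph{Plans and moves.}
A \emph{slot} is a pair $(\lambda,\delta)\in\Lambda\times\F_q$, and its type is the owner $j$ of $\lambda$. In state $\omega$, it names the point $p_j(\omega+\delta\one_\lambda)$, which is positive exactly when $\delta=0$. Every point of $S_\omega$ is named by a slot. A \emph{plan} is a list of at most $k$ slots. There are at most $(2Lq)^k$ plans.

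For each plan $\tau$, let $B_1$ be the set of types of its slots. For $h=1,\dots,2k$, fix a type $j_h$ that beats all of $B_h$, and put
\[\lambda_h=(j_h,B_h),\qquad B_{h+1}=B_h\cup\{j_h\}.\]
This is possible because all these sets have size at most $3k$. For a state $\omega$, let $K_{\tau,h}(\omega)$ consist of:
\begin{enumerate}
\item[(a)] the points named by $\tau$ in state $\omega$;
\item[(b)] the lines $R_{\lambda_1}(\omega),\dots,R_{\lambda_h}(\omega)$;
\item[(c)] for each $i\in B_h$, all base points of type $i$ that agree with $\omega$ on the coordinates owned by $i$.
\end{enumerate}

Let $\omega'=\omega+\delta\one_{\lambda_h}$ with $\delta\ne0$. The coordinate $\lambda_h$ is hidden from every type in $B_h$, and $R_{\lambda_h}(\omega')=R_{\lambda_h}(\omega)$. All points of $K_{\tau,h}(\omega)$ outside this line have types in $B_h$. It follows that
\begin{equation}\label{eq:inv}
K_{\tau,h}(\omega')=K_{\tau,h}(\omega),
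\end{equation}
and that this set has the same intersection with $S_\omega$ and with $S_{\omega'}$. Thus
\[e(\tau,h,\omega,\delta)=\bigl(\{\omega,\omega'\},\,K_{\tau,h}(\omega)\bigr)\]
is a move. Let $E$ be the set of all these moves.

Such a move keeps only points with types in $B_{h+1}$. Hence it keeps at most $3k$ points of any positive part, which is the last claim of Proposition~\ref{p:system}.

\begin{lemma}
This system is $D$-sparse.
\end{lemma}

\begin{proof}
Condition (S1) holds because $|P_\omega|=|I|$.

For (S2), let $x,w\in S_\omega\setminus P_\omega$ have distinct types $j,i$, where $j$ beats $i$. The point $w$ disagrees with $\omega$ at a coordinate owned by $i$. By \eqref{eq:see}, the point $x$ sees this coordinate, and it agrees with $\omega$ there. So $x$ and $w$ are not compatible.

For (S3), let $K=K_{\tau,h}(\omega)$, let $\sigma$ be any state, and let $w\notin K$. We count the points of $S_\sigma\cap K$ compatible with $w$. Part (a) contributes at most $k$. A point of $S_\sigma$ is determined by its type and its values on the coordinates owned by that type. So part (c) contributes at most $|B_h|\le3k$.

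It remains to show that each of the at most $2k$ lines in part (b) contributes at most one point. Suppose that $w$ is compatible with two points of $R_{\lambda_l}(\omega)$, where $l\le h$. These two points differ at $\lambda_l$, so $w$ does not see $\lambda_l$. Hence the type $i$ of $w$ belongs to $B_l\subseteq B_h$, and $j_l$ beats $i$. By \eqref{eq:see}, the points of the line see all coordinates owned by $i$, and they agree with $\omega$ on them. By compatibility, so does $w$. Then $w$ belongs to part (c), contradicting $w\notin K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:system}]
Only the compression bound remains. Take any unfolding and any reconstructor $\rho$. Fix a plan $\tau$ and a bit string $\beta$. For $g\in G$, let $T(g)$ be the list of labeled lifts at $g$ of the points named by $\tau$ in state $\omega(g)$, and put
\[f_g=\rho(T(g),\beta).\]
Let $V_h$ be the set of $g$ for which $f_g$ agrees with $c_g$ on the lifts at $g$ of the lines
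\[R_{\lambda_1}(\omega(g)),\ \dots,\ R_{\lambda_h}(\omega(g)).\]
In particular $V_0=G$. We claim that
\begin{equation}\label{eq:step}
q\,|V_h|\le|V_{h-1}|\qquad\text{for }1\le h\le2k.
\end{equation}

Fix $h$. Let $\varphi_0$ be the identity map of $G$, and for $\delta\ne0$ define
\[\varphi_\delta(g)=g\cdot e(\tau,h,\omega(g),\delta).\]
Then $\omega(\varphi_\delta(g))=\omega(g)+\delta\one_{\lambda_h}$. By \eqref{eq:inv}, and because $\F_q$ has characteristic two, the same move is used at $g$ and at $\varphi_\delta(g)$. So $\varphi_\delta$ is an involution, and in particular a permutation of $G$.

By \eqref{eq:lift}, the points in parts (a) and (b) have the same lifts at $g$ and at $\varphi_\delta(g)$. Those with types in $B_h$ also have the same labels. Consequently $f_{\varphi_\delta(g)}=f_g$, and $\varphi_\delta(g)\in V_{h-1}$ if and only if $g\in V_{h-1}$.

On the lifted line $R_{\lambda_h}$, however, the $q$ concepts $c_{\varphi_\delta(g)}$ have $q$ different positive points. The function $f_g$ agrees there with at most one of them. Thus
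\[\bigl|\{\delta\in\F_q:\varphi_\delta(g)\in V_h\}\bigr|\ \le\ \one[g\in V_{h-1}].\]
Summing over $g$ proves \eqref{eq:step}.

Therefore each pair $(\tau,\beta)$ reconstructs the sample of $g$ correctly for at most $q^{-2k}|G|$ elements $g$. Whatever the compressor outputs on the sample of $g$, it has the form $(T(g),\beta)$ for some plan and some string. If the scheme is always correct, then
\[1\le2^{b+1}(2Lq)^k\,q^{-2k},\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:b}]
Unfold the system of Proposition~\ref{p:system} as in the proof of Theorem~\ref{t:c}. Put
\[A=\max\{(3D)^D,\ L,\ 1+k\log(2L)\}.\]
Items~1 and~3 and the bound on the size of concepts follow at once.

Suppose that $c_g$ and $c_{g'}$ share $3k+1$ points, and let $Z\subseteq P_{\omega(g)}$ be the set of their base points. No move keeps all of $Z$. By Lemma~\ref{l:cosets},
\[g^{-1}g'\in\bigcap_{y\in Z}G[\alpha_y]=G[\emptyset],\]
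so $g=g'$.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show why one might expect the density to determine the number of examples. Table~\ref{tab} compares them with Theorem~\ref{t:a}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & VC dimension & VC density & Examples needed\\ \hline
Example~\ref{ex:small} & $d$ & $d$ & $d$\\ \hline
Example~\ref{ex:cubes} & $d$ & $1$ & $1$\\ \hline
Theorem~\ref{t:a} & $d$ & $1$ & $\Theta(d)$\\ \hline
\end{tabular}
\caption{The number of examples needed when any finite amount of side information is allowed.}\label{tab}
\end{table}

\begin{example}[Small Sets]\label{ex:small}
The subsets of $\mathbb N$ of size at most $d$ have density $d$ and need exactly $d$ examples.
\end{example}

\begin{example}[Disjoint Cubes]\label{ex:cubes}
Split $\mathbb N$ into blocks of size $d$, and take all sets that lie inside one block. The VC dimension is $d$ and the density is $1$. One example and $d$ bits suffice.
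\end{example}

The last example shows that the unfolding is needed.

\begin{example}[The Tournament System before Unfolding]\label{ex:base}
The class $\{P_\omega:\omega\in\Omega\}$ has at least $q^k$ traces on some set of $kq$ base points.
\end{example}

\section{Proofs and Analysis of Examples}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{t:a}]
For $\ell\geq1$, let $\C_\ell$ be given by Theorem~\ref{t:b} with $q=2^\ell$ and $\varepsilon=1/\ell$. Place these classes on disjoint domains, extend their concepts by zero, and let $\C$ be their union. A scheme for $\C$ with $k$ examples and $b$ bits would give $b\geq k\ell-A$ for every $\ell$, which is impossible. In particular $\C$ is infinite.

Fix $\ell_0$. Every nonempty trace lies in a single domain, and $x\mapsto x^{1+1/\ell_0}$ is superadditive. Hence
\[\Pi_\C(m)\le1+\sum_{\ell<\ell_0}|\C_\ell|+A\,m^{1+1/\ell_0}.\]
Since $\ell_0$ is arbitrary, $\Pi_\C(m)=m^{1+o(1)}$. Any $m$ concepts cover at most $Am$ points, so the dual growth function is at most $Am+1$.

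Distinct concepts of $\C$ share at most $3k$ points. A shattered set of size $3k+2$ would yield two concepts that share $3k+1$ points, so $\vc(\C)\le3k+1$.

Finally, we describe the scheme. If a sample has at most $3k$ positive points, keep them all, and reconstruct the set of kept points. Otherwise keep $3k+1$ positive points, and reconstruct the unique concept that contains them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:d}]
Join two points if they belong to a common concept. Let $W$ be a nonempty set of points, and let $W'$ be a uniformly random subset of $W$. For an edge $\{x,y\}\subseteq W$, fix a concept $c$ that contains it. Then $c\cap W'=\{x,y\}$ with probability at least $2^{-s}$. There are always at most $A|W|$ traces on $W'$, so $W$ spans at most $2^sA|W|$ edges.

We can therefore order the domain so that every point has at most $2^{s+1}A$ later neighbors. Keep the first positive point of the sample. For each of its later neighbors, send one bit saying whether it is a positive point of the sample. This determines the positive part of the sample, which the reconstructor outputs. If there is no positive point, send nothing.
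\end{proof}

\begin{proof}[Analysis of the examples]
In Example~\ref{ex:small}, the growth function is $\sum_{i\le d}\binom mi$. So $d$ examples are necessary by \eqref{eq:count}, and the positive examples suffice.

In Example~\ref{ex:cubes}, each block is shattered, and no pair from different blocks is. The growth function is at most $1+2^dm$. One positive example identifies the block, and $d$ bits identify the subset.

In Example~\ref{ex:base}, choose a set $J$ of $k$ types and a type $j$ that beats all of them. For $i\in J$, the coordinate $\mu_i=(j,J\setminus\{i\})$ is seen by $i$ and by no other type in $J$. So the $q^k$ states $\sum_{i\in J}\delta_i\one_{\mu_i}$ have distinct traces on the $kq$ points $p_i(\delta\one_{\mu_i})$, where $i\in J$ and $\delta\in\F_q$.
\end{proof}

\section{Discussion of the Main Proof}\label{sec:discussion}

The two steps of the proof are independent. The lower bound uses only that certain maps are permutations of $G$, so it holds for every finite unfolding. This leaves us free to choose the group. The situation resembles that of graphs with large girth and large chromatic number: small pieces are sparse, but a global obstruction persists.

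Several ingredients come from earlier work. The groups, and their use in making finite hypergraphs locally tree-like, are due to Otto \cite{Ott12}. Passing from the absence of small subdivisions to nearly linear counts is familiar from the theory of nowhere dense graphs \cite{NO12}. Two devices appear in the lower bound of Hanneke and Shaeiri \cite{HS26b} for proper schemes: coordinates that are hidden from a prescribed set of examples, and a union bound over the slots that the compressor may keep. Their hard samples have only zero labels, so an improper scheme handles them trivially. Here the tournament ensures that any $k$ examples leave the \emph{labels} of other sample points undetermined. Through (S2), it also prevents those uncertainties from combining into a large growth function.

It is easy to see why the VC dimension remains of order $k$. Let $B$ be a set of at most $k$ types, and let $\tau$ list the slots $((i,\emptyset),0)$ for $i\in B$. For $e=e(\tau,1,\omega(g),1)$, the concepts $c_g$ and $c_{ge}$ share exactly the points with types in $B$. Hence any $k+1$ points of a concept are shattered.

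This shattering comes from our choice to label everything outside the sample of $g$ by zero. The samples themselves shatter no pair of points. Indeed, two points of the same type are never both positive. If their types differ, then by \eqref{eq:see} one of the two points determines the label of the other in every sample containing both.

The proof of Proposition~\ref{p:system} looks only at these samples, so its bound applies to every class that realizes them. By \cite{Cai26}, every such class has VC dimension $\Omega(\sqrt k/\log k)$ once $q$ is large. A positive answer to the following question would refute Conjecture~\ref{con:scs}.

\begin{open}
For arbitrarily large $q$, can the samples of some unfolding of the tournament system be realized by a class of VC dimension $o(k)$?
\end{open}

\end{document}
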